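\documentclass[12pt,a4paper]{article}
\usepackage[T1]{fontenc}
\usepackage{mathptmx,amssymb,amsmath,amsthm,a4}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{ex}[thm]{Example}
\numberwithin{equation}{section}

\def\C{\mathbb C}\def\R{\mathbb R}\def\Z{\mathbb Z}\def\N{\mathbb N}
\def\fa{\mathfrak a}\def\fb{\mathfrak b}\def\fg{\mathfrak g}\def\fh{\mathfrak h}
\def\fk{\mathfrak k}\def\fl{\mathfrak l}\def\fm{\mathfrak m}\def\fn{\mathfrak n}
\def\fp{\mathfrak p}\def\fq{\mathfrak q}\def\fs{\mathfrak s}\def\fv{\mathfrak v}
\def\ga{\alpha}\def\gb{\beta}\def\gd{\delta}\def\gl{\lambda}\def\gs{\sigma}
\def\gS{\Sigma}\def\gf{\varphi}\def\eps{\varepsilon}
\def\cD{\mathcal D}\def\cH{\mathcal H}\def\cU{\mathcal U}\def\cW{\mathcal W}
\def\faq{\fa_{\mathrm q}}\def\fah{\fa_{\mathrm h}}
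\def\faqd{\fa_{\mathrm q}^*}\def\faqdc{\fa_{\mathrm q\C}^*}
\def\Ad{\mathrm{Ad}}\def\ad{\mathrm{ad}\,}\def\tr{\mathrm{tr}}\def\Re{\mathrm{Re}\,}
\def\bs{\backslash}\def\one{\mathbf 1}\def\cl{\overline{QH}}

\begin{document}
\title{Convergence and singularities of Eisenstein integrals for reductive symmetric spaces}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Let $G/H$ be a reductive symmetric space. For every $H$-orbit of minimal parabolic subgroups of $G$ we determine the exact domain of absolute convergence of the associated $H$-fixed distribution vectors of the principal series. It is a tube over an explicit polyhedron $\{\ell_\ga>0\}$, and division by $\prod\Gamma(\ell_\ga)$ makes the vectors entire. For the spherical principal series there is no larger tube of holomorphy. This gives the optimal form of the convergence and holomorphy theorems of van den Ban and Kuit for Eisenstein integrals. As an application, we prove convergence and meromorphic continuation of real intertwining periods for arbitrary parabolic subgroups, without the modulus assumption.
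\end{abstract}
\tableofcontents

\section*{Introduction}
\addcontentsline{toc}{section}{Introduction}
Let $G$ be a real reductive group of the Harish-Chandra class, $\gs$ an involution of $G$, and $H$ an open subgroup of $G^\gs$. Eisenstein integrals on $G/H$ are built from $H$-fixed distribution vectors of induced representations. These vectors are given by an integral over an $H$-orbit in a flag manifold for some values of the induction parameter, and by analytic continuation for the others. We determine exactly where the integral converges when the inducing parabolic subgroup is minimal.

Let $\theta$ be a Cartan involution commuting with $\gs$, and write $\fg=\fk\oplus\fp=\fh\oplus\fq$ for the two eigenspace decompositions. Up to conjugation by $H$, every minimal parabolic subgroup has the form $Q=MAN_Q$ with $\fa\subseteq\fp$ stable under $\gs$. Write $\fa=\fah\oplus\faq$ accordingly. Let $\xi$ be a finite dimensional unitary representation of $M$ and $\eta\ne0$ an $(M\cap H)$-fixed linear form on its space. The integral in question is
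\[
\tag{I.1}\label{e: intro J}
J(Q:\xi:\nu:\eta)f=\int_{(H\cap Q)\bs H}\eta(f(h))\,dh,\qquad f\in C^\infty(Q:\xi:\nu+\gd_Q).
\]
Here $\nu\in\faqdc$, and $\gd_Q\in\fah^*$ is the shift which makes the integrand a density.

Van den Ban and Kuit \cite{BK} studied (\ref{e: intro J}) when $\faq$ is maximal abelian in $\fp\cap\fq$. Using the convexity theorem of \cite{BB}, they proved convergence for $-\nu$ in a closed tube $\Omega_Q$. They then obtained a meromorphic continuation, holomorphic near a closed convex tube $\widehat\Omega_Q\supseteq\Omega_Q$; see \cite[Cor.~7.5, Thm.~7.8, Cor.~7.10]{BK}. For open orbits the continuation goes back to \cite{OS1} and \cite{Ban}, among others, and the related $c$-functions are calculated in \cite{Osh}. Convergence in a shifted cone has since been proved by Kuit and Sayag \cite{KuS} for certain orbits of maximal rank on real spherical spaces, and by Matringe, Offen and Yang \cite{MOY} for general parabolic subgroups under a modulus assumption, which for (\ref{e: intro J}) reads $\gd_Q=0$. Exact domains are known where a product formula is available. In the case of the group this is the formula of Gindikin and Karpelevich. For the causal open orbit of a non-compactly causal symmetric space it is the formula of Kr\"otz and \'Olafsson \cite[Thm.~III.5]{KO}.

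Our main result, Theorem \ref{t: main}, needs no assumption on $G/H$, $\fa$ or $Q$. To describe it, choose a generic $Y\in\fah$ which is positive on $\gS(Q)\cap\gs\gS(Q)$. The roots that vanish on $Y$ are those in $\faqd$, and are called real. For an indivisible real root $\gamma$, let $m_\gamma^\pm$ be the dimension of the $\pm1$-eigenspace of $\gs\theta$ in $\fg_\gamma$. For a positive indivisible real root $\gb$ put
$$
T_\gb=\max_\gamma\;(m_\gamma^--m_\gamma^+-2).
$$
Here $\gamma$ runs over the real roots with $m_\gamma^->0$ which have the length of $\gb$ and lie in the span of the simple real roots occurring in $\gb$. If there is no such $\gamma$, then $\gb$ is discarded. Define
\[
\tag{I.2}\label{e: intro ell}
\begin{aligned}
\ell_\ga(\nu)&=(\nu+\gd_Q)(\ga^\vee)&&\mbox{for indivisible $\ga\in\gS(Q)$ with $\ga(Y)<0$},\\
\ell_\gb(\nu)&=\nu(\gb^\vee)-T_\gb-c_\gb&&\mbox{for indivisible real $\gb\in\gS(Q)$},
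\end{aligned}
\]
where $c_\gb\in\frac12\N_0$ is the trace given in (\ref{e: c explicit}). We prove that (\ref{e: intro J}) converges absolutely for all $f$ \emph{if and only if} all functions (\ref{e: intro ell}) have positive real part at $\nu$, and that
\[
\tag{I.3}\label{e: intro entire}
\nu\mapsto\prod_\ga\Gamma(\ell_\ga(\nu))^{-1}\,J(Q:\xi:\nu:\eta)
\]
is entire. For trivial $\xi$ every real boundary point of the domain is a singularity. We do not claim that the further poles of the Gamma factors are all attained.

In Section \ref{s: Eis} we deduce the corresponding results for the Eisenstein integrals of \cite{BK}. The domain is strictly larger than the one given by $\widehat\Omega_Q$, unless both are the whole space. It cannot be read off from the subgroups of real rank one: a root whose rank one symmetric space is Riemannian may contribute a wall, see Example \ref{ex: O}.

The proof begins with a reduction to an open orbit for the centralizer of $\fah$, at the cost of a twist by a character. It combines the fibration of \cite[Sect.~6]{BK} with the passage to minimal involutions used in \cite{JLR} and \cite{LR}. For the open orbit the problem is the local integrability of a Poisson kernel. On a slice transversal to a boundary orbit this kernel is homogeneous under a vector group. We show that conditions and poles arise only from orbits for which this group has dimension one, and we compute the extreme degree of homogeneity that occurs for each root. This occupies Sections \ref{s: real roots}--\ref{s: open}.

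It is useful to have all minimal parabolic subgroups available, because their integrals dominate those for the non-minimal ones. In Section \ref{s: nonminimal} we use this to solve \cite[Problem~1.1]{MOY} over $\R$: intertwining periods converge in a cone and extend meromorphically, without the modulus assumption. The non-archimedean case was recently settled by Chen and Matringe \cite{CM} by other estimates. The cone obtained in Section \ref{s: nonminimal} is not asserted to be optimal.

\section{Notation and preliminaries}\label{s: prelim}
We keep the notation of the introduction and put $K=G^\theta$. We fix a non-degenerate form $B$ on $\fg$, invariant under $G$, $\gs$ and $\theta$, such that $\langle X,X'\rangle=-B(X,\theta X')$ is an inner product. For a subgroup $S$ of $G$ we write $H_S=H\cap S$. By \cite{Mat} and \cite{Ros}, there are finitely many $H$-conjugacy classes of minimal parabolic subgroups, and each has a member containing $A=\exp\fa$ for some $\gs$-stable maximal abelian subspace $\fa$ of $\fp$.

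Given such an $\fa$, put $\fah=\fa\cap\fh$, $\faq=\fa\cap\fq$ and $M=Z_K(\fa)$. The coroot of a root $\ga$ of $\fa$ is denoted by $\ga^\vee\in\fa$. We call $X\in\fg_\ga$ \emph{normalized} if $[X,-\theta X]=\ga^\vee$. This condition prescribes the length of $X$ in terms of the length of $\ga$, and implies that $\exp\frac\pi2(X+\theta X)$ represents the reflection $s_\ga$. Recall that $\fg_{2\ga}=[\fg_\ga,\fg_\ga]$.

For a closed subgroup $S\subseteq H$ put $\Delta_S(s)=|\det\Ad(s)|_{\fs}|$. Functions on $H$ with $\gf(sh)=\Delta_S(s)\gf(h)$ are densities on $S\bs H$. For closed subgroups $S\subseteq S'\subseteq H$ and compatible normalizations we have
\begin{equation}\label{e: fubini}
\int_{S\bs H}\gf(h)\,dh=\int_{S'\bs H}\int_{S\bs S'}\Delta_{S'}(s)^{-1}\gf(sh)\,ds\,dh
\end{equation}
whenever $\gf$ is non-negative and measurable, or integrable; see \cite[Appendix]{BK}. Positive constants that depend only on normalizations will be suppressed.

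Let $P=LN_P$ be a parabolic subgroup whose Levi component $L=P\cap\theta P$ is $\gs$-stable. Let $\gS(P)$ be the set of weights in $\fn_P$ of the split component $\fa_P$. It is the disjoint union of $\gS(P,\gs)=\gS(P)\cap\gs\gS(P)$ and $\gS(P,\gs\theta)=\gS(P)\cap\gs\theta\gS(P)$. We have $H_P=H_LH_{N_P}$. Put $d_P(l)=|\det\Ad(l)|_{\fn_P}|^{1/2}$ and define the positive character $\chi_P=\Delta_{H_P}d_P^{-1}$ of $H_L$. The space $\fn_P\cap\gs\theta\fn_P$ is a self-dual $H_L$-module, via $\gs$ and $B$. Hence the derivative of $\chi_P$ is
\begin{equation}\label{e: chi P}
\chi_{P*}(U)=\tfrac12\,\tr\big(\gs\circ\ad U\,|_{\fn_P\cap\gs\fn_P}\big),\qquad U\in\fh\cap\fl.
\end{equation}
As in \cite{BK}, for two such parabolic subgroups with the same $L$ we write $P\succeq P'$ if $\gS(P,\gs)\subseteq\gS(P',\gs)$ and $\gS(P',\gs\theta)\subseteq\gS(P,\gs\theta)$. The following lemma extends \cite[Sect.~6]{BK} to the present setting.

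\begin{lemma}\label{l: fibration}
Let $P\succeq P'$. Then $H_P\subseteq H_{P'}$ and $\chi_P=\chi_{P'}$. If $\gf$ is a left $N_P$-invariant continuous function on $G$ which restricts to a non-negative or integrable density on $H_P\bs H$, then
$$
\int_{H_P\bs H}\gf(h)\,dh=\int_{H_{P'}\bs H}\int_{N_{P'}\cap\bar N_P}\gf(nh)\,dn\,dh.
$$
\end{lemma}
\begin{proof}
Write $N=N_P$ and $N'=N_{P'}$. We have $\fn\cap\fh\subseteq\fn\cap\gs\fn\subseteq\fn'$, so $H_N\subseteq H_{N'}$. Let $\ga\in\gS(P')\setminus\gS(P)$. Then $\ga\notin\gS(P',\gs\theta)$ and $-\ga\notin\gS(P,\gs)$, so $\gs\ga\in\gS(P')\cap\gS(P)$. Writing $X\in\fg_\ga$ as $(X+\gs X)-\gs X$, we see that $\fn'=(\fn'\cap\fn)+(\fn'\cap\fh)$. Since $N'$ is nilpotent, this implies $N'=(N'\cap N)H_{N'}$. (Use induction modulo the center, noting that two elements with central sum commute.) Therefore
$$
H_P\bs H_{P'}\simeq H_N\bs H_{N'}\simeq(N'\cap N)\bs N'\simeq N'\cap\bar N,
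$$
and the invariant measures correspond. Now apply (\ref{e: fubini}). Finally, on $H_L$ both $\Delta_{H_{P'}}/\Delta_{H_P}$ and $d_{P'}/d_P$ equal the absolute determinant of $\Ad$ on $\fn'\cap\bar\fn$.
\end{proof}

Let $Q=MAN_Q$ be minimal and put $\gd_Q=\chi_{Q*}|_{\fah}$, extended by zero on $\faq$. Thus
$$
\gd_Q=\tfrac12\sum_{\ga\in\gS(Q),\;\gs\ga=\ga}\tr(\gs|_{\fg_\ga})\,\ga.
$$
Let $(\xi,\cH_\xi)$ be a finite dimensional unitary representation of $M$ and $\mu\in\fa_\C^*$. The space $C^\infty(Q:\xi:\mu)$ consists of the smooth $f:G\to\cH_\xi$ with $f(mang)=a^{\mu+\rho_Q}\xi(m)f(g)$. Restriction to $K$ identifies it with a space $C^\infty(K:\xi)$ independent of $\mu$, and holomorphy of families of functionals or operators refers to this picture. For $\eta\in(\cH_\xi^*)^{H_M}$ and $\nu\in\faqdc$ we define $J(Q:\xi:\nu:\eta)$ by (\ref{e: intro J}). Put $\one_{Q,\mu}(nak)=a^{\mu+\rho_Q}$ and
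$$
I(Q:\nu)=\int_{H_Q\bs H}\one_{Q,\nu+\gd_Q}(h)\,dh\in(0,\infty],\qquad\nu\in\faqd.
$$

\begin{lemma}\label{l: spherical}
Let $\eta\neq0$. The integral {\rm(\ref{e: intro J})} converges absolutely for all $f$ if and only if $I(Q:\Re\nu)<\infty$. In that case it defines a continuous $H$-invariant functional.
\end{lemma}
\begin{proof}
For $h=nak$ we have $|\eta(f(h))|=|\eta(f(k))|\,\one_{Q,\Re\nu+\gd_Q}(h)$. The first factor is bounded by a seminorm of $f$. Conversely, by compactness there are finitely many $f_i$ with $\sum_i|\eta(f_i(k))|\geq1$ on $K$.
\end{proof}

We need two facts on the standard intertwining operator, given for minimal $Q,Q'\supseteq A$ by $A(Q':Q:\xi:\mu)f(g)=\int_{N_{Q'}\cap\bar N_Q}f(ng)\,dn$. In both, $\ga$ runs over the indivisible roots in $\gS(Q)\setminus\gS(Q')$.
\begin{enumerate}
\item[(A1)] For real $\mu$, the integral $c(Q':Q:\mu)$ of $\one_{Q,\mu}$ over $N_{Q'}\cap\bar N_Q$ is finite if and only if $\mu(\ga^\vee)>0$ for all $\ga$. This is the theorem of Gindikin and Karpelevich, see \cite[Ch.~IV, \S6]{Hel}.
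\item[(A2)] The family $\prod_\ga\Gamma(\mu(\ga^\vee))^{-1}A(Q':Q:\xi:\mu)$ of continuous operators on $C^\infty(K:\xi)$ is entire. Indeed, the operator is a product of operators of real rank one, one for each $\ga$, see \cite[\S7]{KS2}, and these have at most simple poles, at $\mu(\ga^\vee)\in-\N_0$, see \cite[Thm.~3]{KS1}.
\end{enumerate}

\section{Real roots}\label{s: real roots}
\emph{In Sections \ref{s: real roots}--\ref{s: open} we assume that $\fah$ is central in $\fg$.} We fix $Q=MAN$ and a continuous character $\chi:H\to\R_{>0}$, with derivative $\chi_*$. All roots are now real, $\fa\cap[\fg,\fg]\subseteq\faq$, and $\faq$ is maximal abelian in $\fp\cap\fq$. Moreover $\gs Q=\bar Q$, the set $QH$ is open, and $H_Q=H_M\exp\fah$.

Let $\gS_r$ be the system of indivisible roots, $\gS_r^+=\gS_r\cap\gS(Q)$, and $W$ the Weyl group. For $\gamma\in\gS_r$ let $\fg_\gamma^\pm$ be the $\pm1$-eigenspace of $\gs\theta$ in $\fg_\gamma$, of dimension $m_\gamma^\pm$. These numbers are the signatures of \cite{OS2}. Note that $X\pm\theta X\in\fh$ for $X\in\fg_\gamma^\pm$. If $m_\gamma^->0$ we put
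$$
t_\gamma=m_\gamma^--m_\gamma^+-2,\qquad c_\gamma=\max\{\chi_*(X-\theta X)\mid X\in\fg_\gamma^-\mbox{ normalized}\}.
$$
If $m_\gamma^-=0$ we put $t_\gamma=-\infty$ and $c_\gamma=0$.

\begin{lemma}\label{l: c}
The function $\gamma\mapsto c_\gamma$ is $W$-invariant, and $\chi_*(X-\theta X)=\pm c_\gamma$ for every normalized $X\in\fg_\gamma^-$.
\end{lemma}
\begin{proof}
We have $\chi_*=B(Z,\cdot)$ with $Z\in\fh\cap\fp$ central in $\fh$. The component $Z_\gamma$ of $Z$ in $\fg_\gamma$ lies in $\fg_\gamma^-$, and $\chi_*(X-\theta X)=2\langle Z_\gamma,X\rangle$. For the first assertion it thus suffices to show that $\|Z_\gamma\|$ is $W$-invariant. Let $\ga\in\gS_r$ and take a normalized $E$ in $\fg_\ga^+$ or in $\fg_\ga^-$. Accordingly, let $u$ be $\exp(\frac\pi2\ad(E+\theta E))$ or $\exp(\frac{\pi i}2\ad(E-\theta E))$. Then $u$ is a unitary automorphism of $\fg_\C$ which fixes $Z$ and acts on $\fa$ by $s_\ga$. Hence $uZ_\gamma=Z_{s_\ga\gamma}$.

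The second assertion is clear if $m_\gamma^-=1$ or $Z_\gamma=0$. Suppose that $Z_\gamma\neq0$ and that $X'\in\fg_\gamma^-$ is orthogonal to $Z_\gamma$. Then $[Z_\gamma,\theta X']$ belongs to $\fm$ and is fixed by $\gs\theta$, so it lies in $\fh$ and commutes with $Z_\gamma$. As $(\ad Z_\gamma)^2$ is injective on $\fg_{-\gamma}$, we obtain $X'=0$.
\end{proof}

For $\gb\in\gS_r^+$ let $\Pi_\gb$ be the set of simple roots that occur in $\gb$, and let $W_\gb$ be the group generated by their reflections. Since $\Pi_\gb$ is connected in the Dynkin diagram, $W_\gb\gb$ consists of the roots in $\gS_r\cap\Z\Pi_\gb$ with the length of $\gb$. We put
\begin{equation}\label{e: T}
T_\gb=\max\{t_\gamma\mid\gamma\in W_\gb\gb\}.
\end{equation}
By descent on the height we find positive roots $\gb_0,\dots,\gb_k=\gb$ such that $\gb_0=\ga_0$ is simple and
\begin{equation}\label{e: chain}
\gb_j=s_{\ga_j}\gb_{j-1},\qquad\ga_j\mbox{ simple},\quad\langle\ga_j,\gb_{j-1}\rangle<0\qquad(1\le j\le k).
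\end{equation}

\begin{lemma}\label{l: chain}
There is an index $j$ with $t_{\gb_j}=T_\gb$.
\end{lemma}
\begin{proof}
The set $\Phi=W_\gb\gb$ is a root system with one root length, and $\Pi_\gb=\{\ga_0,\dots,\ga_k\}$. For $\ga\in\Pi_\gb$ put $r_\ga=\max(1,|\gb|^2/|\ga|^2)$. Then $\gamma(\ga^\vee)\in r_\ga\Z$ for all $\gamma\in\Phi$, whereas $\gb_0=r_{\ga_0}\ga_0$ and $\gb_j-\gb_{j-1}=r_{\ga_j}\ga_j$. It follows that
\begin{equation}\label{e: lattice}
\textstyle\Z\Phi=\sum_{\ga\in\Pi_\gb}\Z r_\ga\ga=\sum_j\Z\gb_j.
\end{equation}

Put $d_\gamma=m_\gamma^+-m_\gamma^-=\tr(\gs\theta|_{\fg_\gamma})$. Let $\ga\in\gS_r$, let $E\in\fg_\ga^\pm$ be normalized, and put $n=\exp\frac\pi2(E+\theta E)$. Then $\gs\theta(n)=n^{\pm1}$, and $\Ad(n^2)$ acts on $\fg_\gamma$ by $(-1)^{\gamma(\ga^\vee)}$. Hence
$$
d_{s_\ga\gamma}=d_\gamma\quad\mbox{if }m_\ga^+>0,\qquad d_{s_\ga\gamma}=(-1)^{\gamma(\ga^\vee)}d_\gamma\quad\mbox{if }m_\ga^->0.
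$$
In particular $|d_\gamma|$ is constant on $\Phi$. On $\Phi$ the number $t_\gamma$ is a decreasing function of $d_\gamma$. We may therefore assume that $d_\gamma<0$ for some $\gamma\in\Phi$, and have to find $j$ with $d_{\gb_j}<0$.

If $\gamma,\gamma',\gamma+\gamma'\in\Phi$, then $\gamma'(\gamma^\vee)=-1$. The displayed relations, with $\ga=\gamma$, show that the sign of $d_{\gamma+\gamma'}$ is that of $d_\gamma d_{\gamma'}$. Also $d_{-\gamma}=d_\gamma$. By induction on the height in $\Phi$, the sign of $d$ is the restriction of a character of $\Z\Phi$. This character is non-trivial, so by (\ref{e: lattice}) it equals $-1$ at some $\gb_j$.
\end{proof}

Let $\fg(\gamma)$ be the centralizer of $\ker\gamma$ in $\fg$. For a symmetric operator $D$ we write $|D|=(D^2)^{1/2}$.

\begin{lemma}\label{l: trace}
Let $\gamma\in\gS_r$, let $X\in\fg_\gamma^-$ be normalized and put $U=X-\theta X$. Then
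$$
\tfrac14\,\tr\big(\gs\circ|\ad U|\;\big|_{\fg(\gamma)}\big)=t_\gamma.
$$
\end{lemma}
\begin{proof}
Let $\fs\simeq\mathfrak{sl}(2,\R)$ be the span of $X,\gamma^\vee,\theta X$. Then $\gs$ fixes $U$ and acts by $-1$ on the two root spaces of $U$ in $\fs$. Thus $\fs$ contributes $-1$ to the left-hand side, and $1$ to $m_\gamma^--m_\gamma^+$.

The orthocomplement of $\fs+\ker\gamma$ in $\fg(\gamma)$ is a $\gs$-stable $\fs$-module. Its weights for $\gamma^\vee$ are among $0,\pm2,\pm4$, and its zero weight space is $\fm$. Choose a basis of $\fm$ of joint eigenvectors for $\gs$ and the Casimir operator of $\fs$. This decomposes the module into $\gs$-stable irreducible summands. It suffices to show that each of them contributes equally to the left-hand side and to $m_\gamma^--m_\gamma^+$.

Consider a non-trivial summand, of dimension $2k+1$ with $k\in\{1,2\}$, generated by $E\in\fm$ with $\gs E=\epsilon E$. It meets $\fg_\gamma$ in $\R[X,E]$, on which $\gs\theta=-\epsilon$. So it contributes $\epsilon$ to $m_\gamma^--m_\gamma^+$. Since $\gs$ interchanges opposite weight spaces of $\gamma^\vee$, its trace on the summand is $\epsilon$. On the consecutive eigenlines of $\ad U$ it acts by alternating signs, hence by $(-1)^{k-j}\epsilon$ for the eigenvalue $2j$. The contribution to the left-hand side is therefore $\epsilon\sum_{j=1}^k(-1)^{k-j}j=\epsilon$.
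\end{proof}

\section{Orbits and transversal slices}\label{s: slices}
For $x\in K$ let $\gs_x$ be the involution $g\mapsto x\gs(x^{-1}gx)x^{-1}$. It commutes with $\theta$ and agrees with $\gs$ on the center of $\fg$. We call $x$ \emph{adapted} if $\gs_x\fa=\fa$. By the results of \cite{Mat} and \cite{Ros} recalled above, each of the finitely many double cosets in $Q\bs G/H$ contains an adapted element. For adapted $x$ put
$$
\fa_x=\fa\cap[\fg,\fg]\cap\Ad(x)\fh,\qquad\fv_x=\bar\fn\cap\Ad(x)\fq,\qquad\cU_x=Q\exp(\fv_x)xH.
$$
The algebra $\fa_x$ acts on $\fv_x$ by symmetric operators. We call $Y_0\in\fa_x$ \emph{contracting} if all its eigenvalues on $\fv_x$ are negative. Since $\fv_x\subseteq\bar\fn\cap\gs_x\bar\fn$, the element $E+\gs_xE$ is contracting for every $E$ in the positive chamber of $\fa\cap[\fg,\fg]$.

Slices with a contracting action, and the map $g\mapsto g\gs(g)^{-1}$ used in the next proof, are familiar tools for algebraic groups; see \cite{MS} and \cite{Spr}.

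\begin{lemma}\label{l: slice}
Let $x$ be adapted.
\begin{enumerate}
\item[\rm(a)] The map $\Psi_x:Q\times\fv_x\times H\to G$, $(q,V,h)\mapsto q\exp(V)xh$, is a submersion. Its image $\cU_x$ is the smallest $(Q\times H)$-invariant open set containing $x$.
\item[\rm(b)] If $V\in\fv_x\setminus\{0\}$, then $Q\exp(V)xH$ contains no adapted $y$ with $\gs_y|_\fa=\gs_x|_\fa$. In particular, $\cU_x':=\cU_x\setminus QxH$ is the open set $\Psi_x(Q\times(\fv_x\setminus\{0\})\times H)$.
\end{enumerate}
\end{lemma}
\begin{proof}
The space $\fv_x$ is the orthocomplement of $\fm+\fa+\fn+\Ad(x)\fh$. Hence $\Psi_x$ is submersive for small $V$. For $a\in\exp\fa_x$ we have
\begin{equation}\label{e: equivariance}
\exp(\Ad(a)V)x=a\,\exp(V)x\,(x^{-1}a^{-1}x),\qquad x^{-1}a^{-1}x\in H.
\end{equation}
Both assertions of (a) follow by using a contracting element.

The map $\phi(g)=g\gs(g)^{-1}$ sends $QgH$ into $Q\phi(g)\bar Q$. For adapted $y$ we have $\phi(y)\in K$ and $\Ad(\phi(y))=\gs_y\gs$. So $\gs_y|_\fa=\gs_x|_\fa$ implies $\phi(y)\in M\phi(x)$. Furthermore, $\phi(\exp(V)x)=\exp(2V)\phi(x)$. If such a $y$ lies in $Q\exp(V)xH$, then
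$$
\exp(2V)\in Q\phi(x)\bar Q\phi(x)^{-1}=Q\,\gs_x(Q)=Q\,(\bar N\cap\gs_xN).
$$
As $\exp(2V)\in\bar N\cap\gs_x\bar N$ and $Q\cap\bar N=\{e\}$, this forces $V=0$.
\end{proof}

We say that an adapted $x$ is of \emph{type} $\gb\in\gS_r^+$ if $\fa_x=\R\gb^\vee$. Then $\gs_x=s_\gb\gs$ on $\fa$, and $\gb^\vee$ is contracting.

\begin{lemma}\label{l: type}
Let $x\in\cl$ be adapted. Then $\fa_x$ acts faithfully on $\fv_x$. If $\dim\fa_x=1$, then $x$ is of type $\gb$ for some $\gb\in\gS_r^+$, and $\gs_x$ has the eigenvalue $-1$ on $\fg_\gb$.
\end{lemma}
\begin{proof}
By Lemma \ref{l: slice} we have $\exp(V)x=qh$ for some $V\in\fv_x$, $q\in Q$ and $h\in H$. If $E\in\fa_x$ commutes with $V$, then $\Ad(q)^{-1}E$ belongs to $\fh\cap(E+\fn)$. Since $H_Q=H_M\exp\fah$, this gives $E\in\fah$, and hence $E=0$.

If $\dim\fa_x=1$, then $\fb=\fa\cap\Ad(x)\fq$ has dimension $\dim\faq-1$. It is therefore not maximal abelian in $\fp\cap\Ad(x)\fq$. So some $\gb\in\gS_r^+$ vanishes on $\fb$, which means that $\gb^\vee\in\fa_x$, and $\gs_x$ is not the identity on $\fg_\gb+\fg_{2\gb}$. This algebra is generated by $\fg_\gb$.
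\end{proof}

Define $\gd_x\in\fa_x^*$ by
$$
\gd_x(E)=\chi_*(\Ad(x)^{-1}E)+\tfrac12\tr\big(\gs_x\circ\ad E\,|_{\fn\cap\gs_x\fn}\big).
$$
Only the root spaces stable under $\gs_x$ contribute to the trace. Thus, if $x$ is of type $\gb$ and $U=\Ad(x)^{-1}\gb^\vee$, then
\begin{equation}\label{e: delta type}
\gd_x(\gb^\vee)=\chi_*(U)+\tfrac14\tr\big(\gs\circ|\ad U|\;\big|_{\Ad(x)^{-1}\fg(\gb)}\big).
\end{equation}

\begin{prop}\label{p: degrees}
Let $\gb\in\gS_r^+$.
\begin{enumerate}
\item[\rm(a)] If $x\in\cl$ is of type $\gb$, then $\gd_x(\gb^\vee)=t_\gamma\pm c_\gb$ for some $\gamma\in W_\gb\gb$ with $m_\gamma^->0$.
\item[\rm(b)] If $T_\gb>-\infty$, then there is an $x\in\cl$ of type $\gb$ with $\gd_x(\gb^\vee)=T_\gb+c_\gb$.
\end{enumerate}
\end{prop}
\begin{proof}
For a normalized $X\in\fg_\gamma$ put $y_X=\exp\frac\pi4(X+\theta X)$. Calculations in $\mathrm{SL}(2,\R)$ give
\begin{equation}\label{e: cayley}
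\Ad(y_X)^{-1}\gamma^\vee=X-\theta X,\qquad\Ad(y_X)^{-2}X=\theta X.
\end{equation}

(a) We may multiply $x$ on the right by elements of $H_K$, since this changes neither $\gs_x$ nor $\gd_x$. Let $P=LN_P\supseteq Q$ be the parabolic subgroup whose Levi component has $\Pi_\gb$ as its set of simple roots. It is stable under $\gs\theta$, and also under $\gs_x\theta$ because $s_\gb\in W_\gb$. Hence $PxH$ is open. It then meets $QH$, so $x\in PH$. We may assume that $x\in P\exp E$ with $E\in\fh\cap\fp$. The group $x^{-1}Px=\exp(-E)P\exp E$ is $\gs\theta$-stable, and $\gs\theta E=-E$. So $\exp 2E$ normalizes $P$. As $\ad E$ is symmetric, $E$ normalizes the Lie algebra of $P$, hence belongs to it. Thus $x\in P\cap K=L\cap K$.

By Lemma \ref{l: type} there is a normalized $X\in\fg_\gb$ with $\gs_xX=-X$. Put $z=y_X^{-1}x\in L\cap K$. On $\fg$ we have $\gs_z=\Ad(y_X)^{-2}\gs_x$. Hence $\gs_z=\gs$ on $\fa$, and $\gs_zX=-\theta X$. In particular, $\Ad(z)^{-1}\faq$ is maximal abelian in $\fl\cap\fp\cap\fq$, and therefore conjugate to $\faq$ under $L\cap H_K$. After modifying $x$ we may assume that $z$ normalizes $\fa$. It then represents an element $w\in W_\gb$. Put $\gamma=w^{-1}\gb$ and $X'=\Ad(z)^{-1}X$. Then $X'\in\fg_\gamma^-$, and
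$$
\Ad(x)^{-1}\gb^\vee=X'-\theta X',\qquad\Ad(x)^{-1}\fg(\gb)=\fg(\gamma).
$$
Now apply (\ref{e: delta type}) and Lemmas \ref{l: c} and \ref{l: trace}.

(b) Take a chain (\ref{e: chain}) and an index $j$ as in Lemma \ref{l: chain}. By Lemma \ref{l: c} there is a normalized $X\in\fg_{\gb_j}^-$ with $\chi_*(X-\theta X)=c_\gb$. Since $\gs(y_X)=y_X^{-1}$, the element $y_X$ is of type $\gb_j$. By (\ref{e: delta type}), (\ref{e: cayley}) and Lemma \ref{l: trace} we have $\gd_{y_X}(\gb_j^\vee)=T_\gb+c_\gb$. The Iwasawa decomposition of $\mathrm{SL}(2,\R)$ shows that
$$
\exp(-t(X-\theta X))\in NA\exp(\vartheta(X+\theta X)),\qquad\vartheta=\arctan(\tanh t).
$$
The left-hand side lies in $H$. Letting $t\to\infty$ we find $y_X\in\cl$.

It remains to move up the chain. Let $x$ be of type $\gamma$, let $\ga$ be simple with $\langle\ga,\gamma\rangle<0$, and let $n\in K$ represent $s_\ga$. Then $nx$ is of type $s_\ga\gamma$, and the number (\ref{e: delta type}) is the same for $x$ and $nx$. So it suffices to show that $nx\in\overline{QxH}$. Take $0\ne E\in\fg_{-\ga}$. Then $\gs_xE$ is a root vector for $s_\gamma\ga$, which is positive and not proportional to $\ga$. Such root spaces span a subalgebra of $\fn$ normalized by $E$. Hence $\exp t(E+\gs_xE)\in N\exp(tE)$, and so $\exp(tE)x\in QxH$. Finally, $Q\exp(tE)$ tends to $Qn$ in $Q\bs G$ as $t\to\infty$.
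\end{proof}

\section{H-fixed distribution vectors, the open orbit}\label{s: open}
Let $\xi$ and $\eta\ne0$ be as in Section \ref{s: prelim}. For $\nu\in\faqdc$ put $\mu=\nu+\chi_*|_{\fah}$. We define the Poisson kernel $\eps_\nu:G\to\cH_\xi^*$ to be zero outside $QH$, and by
$$
\eps_\nu(manh)=a^{\rho_Q-\mu}\chi(h)^{-1}\,\eta\circ\xi(m)^{-1}
$$
on $QH$. For $f\in C^\infty(Q:\xi:\mu)$ the product $\eps_\nu f$ is a density on $Q\bs G$, and $H_Q\bs H$ is open in $Q\bs G$. Therefore
\begin{equation}\label{e: J chi}
J_\chi(\nu)f:=\int_{H_Q\bs H}\chi(h)^{-1}\eta(f(h))\,dh=\int_K\eps_\nu(k)f(k)\,dk,
\end{equation}
and the same holds with absolute values. By the Iwasawa decomposition, $\eps_\nu$ is integrable over $K$ if and only if it is locally integrable on $G$.

For adapted $x$ put $e_\nu(V)=\eps_\nu(\exp(V)x)$, $V\in\fv_x$. Then
\begin{equation}\label{e: pull back}
\eps_\nu(\Psi_x(man,V,h))=a^{\rho_Q-\mu}\chi(h)^{-1}\,e_\nu(V)\circ\xi(m)^{-1}.
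\end{equation}
Since $\Psi_x$ is a submersion, $\eps_\nu$ is locally integrable on $\cU_x$, or on $\cU_x'$, if and only if $e_\nu$ is so on $\fv_x$, or on $\fv_x\setminus\{0\}$, respectively. By (\ref{e: equivariance}) we have $e_\nu(\Ad(a)V)=a^{\rho_Q-\nu}\chi(x^{-1}ax)e_\nu(V)$ for $a\in\exp\fa_x$. On $\fa_x$ the form $2\rho_Q$ is the trace on $\fn\cap\gs_x\fn$, and $\theta\fv_x$ is the $-1$-eigenspace of $\gs_x$ in that space. Including the Jacobian, we obtain
\begin{equation}\label{e: homogeneity}
\Ad(a)^*(e_\nu\,dV)=a^{\gd_x-\nu}\,e_\nu\,dV,\qquad a\in\exp\fa_x.
\end{equation}

For $\gb\in\gS_r^+$ with $T_\gb>-\infty$ put $\ell_\gb(\nu)=\nu(\gb^\vee)-T_\gb-c_\gb$. Let $\cD_\chi$ be the non-empty open set of $\nu\in\faqd$ at which all these functions are positive.

\begin{prop}\label{p: convergence}
The function $\eps_\nu$ is locally integrable if and only if $\Re\nu\in\cD_\chi$.
\end{prop}
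\begin{proof}
By taking norms we reduce to real $\nu$, trivial $\xi$ and $\eta=1$. By Proposition \ref{p: degrees}, the condition $\nu\in\cD_\chi$ is equivalent to
\begin{equation}\label{e: criterion}
(\nu-\gd_x)(\gb^\vee)>0\quad\mbox{for all $\gb\in\gS_r^+$ and all $x\in\cl$ of type $\gb$}.
\end{equation}
For adapted $x\in\cl$ let $\omega$ be the measure $e_\nu\,dV$ on $\fv_x$. Its density is positive on a non-empty open set.

Assume that $\eps_\nu$ is locally integrable and that $x$ is of type $\gb$. Then $\fv_x\neq0$, and a large ball $S$ about $0$ satisfies $0<\omega(S)<\infty$. The sets $\Ad(\exp t\gb^\vee)S$ decrease to $\{0\}$ as $t\to\infty$, so their measures tend to $0$. By (\ref{e: homogeneity}) this gives (\ref{e: criterion}).

Conversely, assume (\ref{e: criterion}). We prove local integrability on $\cU_x$ by induction on the number of double cosets in $\cU_x$. If $x\notin\cl$ then $\eps_\nu$ vanishes on $\cU_x$, and if $\fv_x=0$ then it is continuous there. We exclude these cases. By Lemma \ref{l: slice}, $\cU_x'$ is a union of sets $\cU_y$ with fewer double cosets. So $\omega$ is finite on compact subsets of $\fv_x\setminus\{0\}$. Let $Y_0$ be contracting, $a=\exp Y_0$, and let $S$ be the unit ball. Then $S\setminus\{0\}$ is the union of the sets $\Ad(a)^k(S\setminus\Ad(a)S)$, $k\ge0$. By (\ref{e: homogeneity}) their measures form a geometric sequence, and it suffices to prove that
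\begin{equation}\label{e: positive degree}
(\nu-\gd_x)(Y_0)>0.
\end{equation}
If $\dim\fa_x=1$, this is (\ref{e: criterion}), by Lemma \ref{l: type}.

Let $\dim\fa_x\geq2$. The elements of $\fa_x$ without positive eigenvalues on $\fv_x$ form a closed convex cone. It contains no line, by Lemma \ref{l: type}, and has $Y_0$ in its interior. Hence $Y_0=Y_1+Y_2$ for two non-zero boundary points $Y_1,Y_2$. Write $\fv_x=\fv^0\oplus\fv^-$, with $\fv^0$ the kernel and $\fv^-$ the image of $\ad Y_1$. Both spaces are non-zero. Choose a compact ball $S^0\subseteq\fv^0\setminus\{0\}$ and a ball $S^-\subseteq\fv^-$ about $0$ such that $S^0\times S^-$ has positive $\omega$-measure. This measure is finite. The sets $\Ad(\exp tY_1)(S^0\times S^-)$ decrease to the null set $S^0\times\{0\}$. As before it follows that $(\nu-\gd_x)(Y_1)>0$. The same holds for $Y_2$, and (\ref{e: positive degree}) follows.
\end{proof}

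The next proof uses the classical method for extending homogeneous distributions, compare \cite[\S3.2]{Hor}.

\begin{prop}\label{p: poles}
Assume that $2c_\gb\in\Z$ for all $\gb$. Then the family of distributions $\prod_{T_\gb>-\infty}\Gamma(\ell_\gb(\nu))^{-1}\eps_\nu$, defined for $\Re\nu\in\cD_\chi$, extends holomorphically to $\faqdc$. The same holds with $J_\chi(\nu)$ in place of $\eps_\nu$.
\end{prop}
\begin{proof}
The norm of $\eps_\nu(g)$ is a convex function of $\Re\nu$. So $\eps_\nu$ is holomorphic for $\Re\nu\in\cD_\chi$, by dominated convergence. For an invariant open set $\cU$, let $\gamma_\cU$ be the product of the $\Gamma(\ell_\gb)$ over those $\gb$ for which $\cU\cap\cl$ contains an element of type $\gb$. We claim that $\gamma_\cU^{-1}\eps_\nu|_\cU$ extends to an entire family. The case $\cU=G$ is the first assertion, and the second then follows from (\ref{e: J chi}) and the Iwasawa decomposition.

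Since $1/\Gamma$ is entire, the claim passes to unions by means of a partition of unity. We may thus take $\cU=\cU_x$ and use induction as in the previous proof, assuming that $x\in\cl$, that $\fv_x\neq0$, and that the claim holds for $\cU_x'$. By (\ref{e: pull back}) and integration over the fibers of $\Psi_x$, we may work with $e_\nu$ instead of $\eps_\nu$. Thus $u_\nu=\gamma_{\cU'_x}(\nu)^{-1}e_\nu$ extends to an entire family of distributions on $\fv_x\setminus\{0\}$.

Let $Y_0$ be contracting, $D=-\ad Y_0|_{\fv_x}$ and $s=(\nu-\gd_x)(Y_0)$. Choose a non-negative $\psi\in C_c^\infty(\fv_x\setminus\{0\})$ with $\int_\R\psi(e^{tD}V)\,dt=1$ for $V\neq0$. For $\Re\nu\in\cD_\chi$ we have $\Re s>0$ by (\ref{e: positive degree}). Then (\ref{e: homogeneity}) and Fubini's theorem give, for $\gf\in C_c^\infty(\fv_x)$,
\begin{equation}\label{e: mellin}
\langle u_\nu,\gf\rangle=\langle u_\nu,\psi\gf_s\rangle,\qquad\gf_s(V)=\int_\R e^{-ts}\gf(e^{-tD}V)\,dt.
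\end{equation}
For $V$ in the support of $\psi$ the integrand vanishes when $t$ is large and negative. For $t\geq0$ we insert the Taylor expansion of $\gf$ at $0$, in coordinates that diagonalize $D$. A monomial $p$ of weight $d$ contributes $p(V)/(s+d)$. The remainder of order $n$ and its derivatives in $V$ are $O(e^{-nd_0t})$, where $d_0>0$ is the least eigenvalue of $D$. Hence $s\mapsto\psi\gf_s$ extends meromorphically, with values in $C_c^\infty(\fv_x\setminus\{0\})$ and continuously in $\gf$. Its poles are simple, and occur only where $-s$ is the weight of a monomial. By (\ref{e: mellin}), $u_\nu$ extends meromorphically on all of $\fv_x$, with at most these poles.

If $\dim\fa_x\ge2$, we apply this to two linearly independent contracting elements. The singular set of $u_\nu$ is then contained in an analytic set of codimension two, and is therefore empty.

If $x$ is of type $\gb$, we take $Y_0=\gb^\vee$, so that the weights are integers. By Proposition \ref{p: degrees}(a) and our assumption, $\gd_x(\gb^\vee)\in T_\gb+c_\gb-\N_0$. Hence $\Gamma(\ell_\gb(\nu))^{-1}u_\nu$ is entire. By Lemma \ref{l: slice}(b) the set $\cU_x'$ contains no element of type $\gb$. So $\gamma_{\cU_x}=\Gamma(\ell_\gb)\gamma_{\cU_x'}$, and the claim follows.
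\end{proof}

\section{H-fixed distribution vectors, arbitrary orbits}\label{s: main}
We return to an arbitrary $\gs$-stable $\fa$ and a minimal parabolic subgroup $Q\supseteq A$. Choose $Y\in\fah$ such that $\ga(Y)>0$ for $\ga\in\gS(Q,\gs)$ and $\ga(Y)\neq0$ for all roots $\ga\notin\faqd$. A small perturbation of $E+\gs E$, with $E$ in the positive chamber, has these properties. Let $R=LN_R$ be the $\gs$-stable parabolic subgroup with $L=Z_G(\fah)$ and $\fn_R=\sum_{\ga(Y)>0}\fg_\ga$.

Sections \ref{s: real roots}--\ref{s: open} apply to $L$, $H_L$, $Q\cap L$ and $\chi=\chi_R$. Thus $\gS_r$ is the system of indivisible roots in $\faqd$, and $T_\gb$ is given by (\ref{e: T}), with reference to the simple roots of $\gS_r^+=\gS_r\cap\gS(Q)$. By (\ref{e: chi P}) and Lemma \ref{l: c},
\begin{equation}\label{e: c explicit}
c_\gb=\big|\tr(\gs\circ\ad X|_{\fn_R})\big|\qquad\mbox{for any normalized }X\in\fg_\gb^-,
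\end{equation}
and $c_\gb=0$ if $\fg_\gb^-=0$. The operator $\ad(X-\theta X)$ commutes with $\gs$ and has integer eigenvalues. So (\ref{e: chi P}) also shows that $2c_\gb\in\Z$.

Let $\gS^\sharp(Q)$ consist of the indivisible $\ga\in\gS(Q)$ with $\ga(Y)<0$ and the $\gb\in\gS_r^+$ with $T_\gb>-\infty$. With the affine functions (\ref{e: intro ell}) we define
$$
\cD_Q=\{\nu\in\faqd\mid\ell_\ga(\nu)>0\;\mbox{ for all }\ga\in\gS^\sharp(Q)\},\qquad\gamma_Q(\nu)=\prod_{\ga\in\gS^\sharp(Q)}\Gamma(\ell_\ga(\nu)).
$$
Since $\gS^\sharp(Q)\subseteq\gS(Q,\gs\theta)$, the set $\cD_Q$ contains all large multiples of $\rho_Q+\gs\theta\rho_Q$.

\begin{thm}\label{t: main}
Let $\fa$ be any $\gs$-stable maximal abelian subspace of $\fp$ and $Q$ any minimal parabolic subgroup containing $A$. Let $\xi$ be a finite dimensional unitary representation of $M$ and $0\ne\eta\in(\cH_\xi^*)^{H_M}$.
\begin{enumerate}
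\item[\rm(a)] The integral $J(Q:\xi:\nu:\eta)f$ converges absolutely for all $f$ if and only if $\Re\nu\in\cD_Q$. In particular, $\cD_Q$ does not depend on $Y$.
\item[\rm(b)] The family $\gamma_Q(\nu)^{-1}J(Q:\xi:\nu:\eta)$ extends to an entire family of continuous $H$-invariant functionals.
\item[\rm(c)] For trivial $\xi$, the meromorphic family $J(Q:\xi:\cdot:\eta)$ is singular at every boundary point of $\cD_Q$. Hence it is not holomorphic on any connected open tube strictly containing $\cD_Q+i\faqd$.
\end{enumerate}
\end{thm}
\begin{proof}
Put $Q'=(Q\cap L)N_R$. Then $\gS(Q',\gs)$ is the set of roots that are positive on $Y$, and $\gS(Q',\gs\theta)=\gS(Q)\cap\faqd$. Hence $Q\succeq Q'$, and $\gS(Q)\setminus\gS(Q')$ consists of the $\ga\in\gS(Q)$ with $\ga(Y)<0$. By Lemma \ref{l: fibration} we have $\gd_Q=\gd_{Q'}$ and
\begin{equation}\label{e: first step}
I(Q:\nu)=c(Q':Q:\nu+\gd_Q)\,I(Q':\nu)\quad\mbox{in }(0,\infty],\qquad\nu\in\faqd.
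\end{equation}

Next we apply (\ref{e: fubini}) to $H_{Q'}\subseteq H_R\subseteq H$. Since $Y\in\fh\cap\fp$, the Iwasawa decomposition of $H$ gives $H=H_RH_K$. Moreover, $H_{Q'}\bs H_R\simeq H_{Q\cap L}\bs H_L$, and $\chi_{R*}|_{\fah}=\gd_{Q'}$ by (\ref{e: chi P}). For $f\in C^\infty(Q':\xi:\nu+\gd_Q)$ and $k\in K$, the function $f_k(l)=d_R(l)^{-1}f(lk)$ on $L$ belongs to $C^\infty(Q\cap L:\xi:\nu+\gd_Q)$. We obtain
\begin{equation}\label{e: second step}
J(Q':\xi:\nu:\eta)f=\int_{H_K}J_{\chi_R}(\nu)f_k\;dk,
\end{equation}
whenever the integrand on the left is non-negative or integrable. For $f=\one_{Q',\nu+\gd_Q}$ the integrand on the right is constant. By Proposition \ref{p: convergence}, $I(Q':\nu)$ is finite if and only if $\nu\in\cD_{\chi_R}$. Now (a) follows from (\ref{e: first step}), (A1) and Lemma \ref{l: spherical}.

For $\Re\nu\in\cD_Q$, Lemma \ref{l: fibration} gives
$$
J(Q:\xi:\nu:\eta)=J(Q':\xi:\nu:\eta)\circ A(Q':Q:\xi:\nu+\gd_Q).
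$$
Thus (b) follows from (A2), (\ref{e: second step}) and Proposition \ref{p: poles}. The $H$-invariance persists under analytic continuation.

A boundary point $\nu_0$ does not belong to the open set $\cD_Q$, so $I(Q:\nu_0)=\infty$. By Fatou's lemma, $I(Q:\nu)\to\infty$ as $\nu\to\nu_0$ within $\cD_Q$. This proves (c).
\end{proof}

\section{Eisenstein integrals}\label{s: Eis}
In this section we adopt the hypotheses of \cite{BK}: the space $\faq$ is maximal abelian in $\fp\cap\fq$, and $H$ is essentially connected. The root spaces with $\gs\ga=\ga$ then lie in $\fh$ by \cite[Lemma~4.1]{BK}, so $\gd_Q$ is the element denoted there by $\rho_{Q\mathrm h}$. The functional $j_H(Q:\xi:\gl:\eta)$ of that paper is the complex conjugate of $J(Q:\xi:-\bar\gl:\langle\cdot,\eta\rangle)$.

Let $\tau$ be a finite dimensional unitary representation of $K$, and let $\psi$ be a $\tau$-spherical function on $M/H_M$ in the parameter space of \cite[Sect.~8]{BK}. The Eisenstein integral of the orbit $QH$ is
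$$
E_H(Q:\psi:\gl)(g)=\int_{H/H_Q}\psi_\gl(gh)\,dh,\qquad\psi_\gl(kman)=a^{\gl-\rho_Q-\gd_Q}\tau(k)\psi(m).
$$
The full Eisenstein integral is $E(Q:\psi:\gl)(g)=\sum_{v\in\cW}E_{vHv^{-1}}(Q:\psi_v:\gl)(gv^{-1})$, where now $\psi=(\psi_v)$ and $\cW\subseteq N_K(\fa)\cap N_K(\faq)$ represents $W(\faq)/W_{K\cap H}(\faq)$. Let $\cD_{v,Q}$ be the polyhedron $\cD_Q$ formed with $vHv^{-1}$ in place of $H$.

\begin{cor}\label{c: Eis}
For $\psi\neq0$ and any $g\in G$, the integral $E_H(Q:\psi:\gl)(g)$ converges absolutely if and only if $-\Re\gl\in\cD_Q$, and $\gamma_Q(-\gl)^{-1}E_H(Q:\psi:\gl)$ is entire in $\gl$. The functions $E(Q:\psi:\gl)$ are holomorphic on the tube given by $-\Re\gl\in\bigcap_{v\in\cW}\cD_{v,Q}$. There is no larger connected open tube on which all of them are holomorphic.
\end{cor}
\begin{proof}
The norm of $\psi_\gl(gh)$ is $\|\psi(e)\|\,\one_{Q,-\Re\gl+\gd_Q}(h^{-1}g^{-1})$. Its quotient by $\one_{Q,-\Re\gl+\gd_Q}(h^{-1})$ lies between positive constants. Furthermore, the components of $E_H(Q:\psi:\gl)(g)$ are matrix coefficients of a functional $J(Q:\xi:-\gl:\eta)$ with fixed elements of $C^\infty(K:\xi)$, see the proof of \cite[Prop.~8.2]{BK}. All assertions but the last now follow from Theorem \ref{t: main}. For the last, take $\tau$ trivial and $\psi_v=1$ for all $v$. For real $\gl$ all integrands are then positive, and Fatou's lemma applies as before.
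\end{proof}

As in \cite{BK}, let $\gS(Q)_-$ be the set of $\ga\in\gS(Q,\gs\theta)$ such that $\gs\theta$ is not the identity on $\fg_\ga$. The next result includes the converse of \cite[Rem.~7.9]{BK}.

\begin{cor}
The families $j_H(Q:\xi:\cdot:\eta)$ are all entire if and only if $\gS(Q)_-=\emptyset$. If $\gS(Q)_-\neq\emptyset$, then $\widehat\Omega_Q\subsetneq-\cD_Q+i\faqd$.
\end{cor}
\begin{proof}
If $\ga\in\gS(Q,\gs\theta)$ is not real, then one of $\ga$ and $\gs\theta\ga$ is negative on $Y$. Hence $\gS(Q)_-$ is empty if and only if $\gS^\sharp(Q)$ is empty, that is, if and only if $\cD_Q=\faqd$. The first assertion now follows from Theorem \ref{t: main}(b) and (c).

The set $\widehat\Omega_Q\cap\faqd$ is closed and convex. It meets $-\cD_Q$ by \cite[Cor.~7.5]{BK}. It avoids the boundary of $-\cD_Q$ by \cite[Cor.~7.10]{BK} and Theorem \ref{t: main}(c). So it is contained in $-\cD_Q$, which is not closed if $\gS(Q)_-\neq\emptyset$.
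\end{proof}

In the following examples $G=\mathrm{GL}(n,\R)$ and $Q$ is the upper triangular subgroup.

\begin{ex}\label{ex: O}
Let $H$ be the orthogonal group of $\sum\epsilon_ix_i^2$, where $\epsilon_i=\pm1$. All roots are real, and $t_{e_i-e_j}$ equals $-1$ if $\epsilon_i\neq\epsilon_j$ and $-\infty$ otherwise. Thus $\cD_Q$ is given by
$$
\nu_i-\nu_j>-1\quad\mbox{for all $i<j$ such that $\epsilon_i,\epsilon_{i+1},\dots,\epsilon_j$ are not all equal}.
$$
For $\epsilon=(1,-1,1)$ the root $e_1-e_3$ does not belong to $\gS(Q)_-$, yet its inequality does not follow from the other two. This case can be checked directly. Using the middle column of $h\in H$ as the variable of integration, one finds
$$
I(Q:\nu)=\int_{\R^2}\frac{(1+2x^2)^{-(\nu_1-\nu_2+1)/2}\,(1+2y^2)^{-(\nu_2-\nu_3+1)/2}}{\sqrt{1+x^2+y^2}}\,dx\,dy.
$$
\end{ex}

\begin{ex}
Let $\gs$ be conjugation by the transposition $(i\,j)$, $i<j$, so that $H\simeq\mathrm{GL}(n-1,\R)\times\mathrm{GL}(1,\R)$. The only positive real root is $\gb=e_i-e_j$, and it spans $\faqd$. Take $Y_j=Y_i$ and $(Y_k)_{k\neq j}$ strictly decreasing. Then $T_\gb=-1$ and $c_\gb=|n-2i|$. The other roots in $\gS^\sharp(Q)$ are the $\ga=e_k-e_j$ with $i<k<j$, and $2\ell_\ga(\nu)=\nu(\gb^\vee)+n+1-2k$. Hence $\cD_Q$ is given by
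$$
\nu(\gb^\vee)>\max(n-2i-1,\;2j-n-3).
$$
The sets $\Omega_Q$ and $\widehat\Omega_Q$ both correspond to $\Re\nu(\gb^\vee)\geq n-1$.
\end{ex}

\section{Non-minimal parabolic subgroups}\label{s: nonminimal}
We drop the hypotheses of the previous section. Let $P=LN_P$ be any parabolic subgroup for which $L=P\cap\theta P$ is $\gs$-stable, and put $\fa_{P\mathrm q}=\fa_P\cap\fq$. Every $\nu\in\fa_{P\mathrm q\C}^*$ defines a character $l\mapsto l^\nu$ of $L$ which is trivial on $H_L$. Let $\pi$ be a smooth admissible Fr\'echet representation of $L$ of finite length and moderate growth. Let $\eta$ be a continuous functional on its space with $\eta\circ\pi(l)=\chi_P(l)\eta$ for $l\in H_L$. The associated \emph{intertwining period} is
$$
J(P:\pi:\nu:\eta)f=\int_{H_P\bs H}\eta(f(h))\,dh,
$$
where $f$ is smooth and $f(nlg)=d_P(l)\,l^\nu\pi(l)f(g)$. The modulus assumption of \cite{MOY} is the condition $\chi_P=1$. We do not impose it.

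\begin{thm}\label{t: periods}
There is a constant $C$ such that $J(P:\pi:\nu:\eta)$ converges absolutely, and defines a holomorphic family of continuous functionals, on the set of $\nu$ with $\Re\langle\nu,\ga\rangle>C$ for all $\ga\in\gS(P,\gs\theta)$.
\end{thm}
\begin{proof}
Choose $\faq$ maximal abelian in $\fl\cap\fp\cap\fq$, and $\fa\supseteq\faq$ maximal abelian in $\fl\cap\fp$. Then $\fa$ is $\gs$-stable and maximal abelian in $\fp$, but $\faq$ need not be maximal abelian in $\fp\cap\fq$. The polar decomposition of $L$ gives $G=N_PH_L\exp(\faq)K$. For fixed $f|_K$ the absolute value of the integrand is a convex function of $\Re\nu$. It therefore suffices to bound its integral by a seminorm of $f|_K$ for each real $\nu$ in the indicated set. By moderate growth there are a constant $r$ and a continuous seminorm $p$, independent of $\nu$, such that
\begin{equation}\label{e: upper}
|\eta(f(nhak))|\leq p(f|_K)\,\Delta_{H_P}(h)\,a^\nu e^{r|\log a|}
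\end{equation}
for $n\in N_P$, $h\in H_L$, $a\in\exp\faq$ and $k\in K$.

For a minimal parabolic subgroup $Q$ with $A\subseteq Q\subseteq P$ and for $\kappa\in\faqd$ put
$$
F_{Q,\kappa}(g)=\int_{H_{Q\cap L}\bs H_L}\Delta_{H_P}(l)^{-1}\,\one_{Q,\kappa+\nu+\gd_Q}(lg)\,dl\in(0,\infty].
$$
Then $F_{Q,\kappa}(nhak)=\Delta_{H_P}(h)F_{Q,\kappa}(a)$. By (\ref{e: fubini}), the integral of $F_{Q,\kappa}$ over $H_P\bs H$ is $I(Q:\kappa+\nu)$. To bound $F_{Q,\kappa}(a)$ from below, let $b$ be the maximal length of a root. We restrict the integration to $l=\exp U$, with $U$ in a fixed complement of the Lie algebra of $H_{Q\cap L}$ in $\fh\cap\fl$, and with $|U|\leq\epsilon e^{-b|\log a|}$ for a small fixed $\epsilon>0$. Then $l$ and $a^{-1}la$ stay in a fixed compact set, and
$$
\one_{Q,\kappa+\nu+\gd_Q}(la)=a^{\kappa+\nu+\rho_Q}\,\one_{Q,\kappa+\nu+\gd_Q}(a^{-1}la).
$$
Hence, with $r'=|\rho_Q|+b\dim\fh$ and with $c>0$ independent of $a$,
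\begin{equation}\label{e: lower}
F_{Q,\kappa}(a)\geq c\,a^{\kappa+\nu}e^{-r'|\log a|}.
\end{equation}

Choose finitely many $\kappa_i\in\faqd$ with $\max_i\kappa_i(E)\geq|E|$ for all $E\in\faq$. We may arrange that $\langle\kappa_i,\ga\rangle\neq0$ for each root $\ga$ of $\fa$ in $\fl$ that does not vanish on $\faq$. Choose minimal parabolic subgroups $Q_i$ with $A\subseteq Q_i\subseteq P$ such that $\kappa_i$ is dominant for $Q_i\cap L$. For $t\geq r+r'$, the estimates (\ref{e: upper}) and (\ref{e: lower}) give
$$
\int_{H_P\bs H}|\eta(f(h))|\,dh\leq c'\,p(f|_K)\sum_iI(Q_i:t\kappa_i+\nu).
$$
Let $\ga\in\gS^\sharp(Q_i)\subseteq\gS(Q_i,\gs\theta)$. If $\ga$ is a root in $\fl$, then $\kappa_i(\ga^\vee)>0$ and $\nu(\ga^\vee)=0$. We can therefore fix $t$, independently of $\nu$, so that $\ell_\ga(t\kappa_i+\nu)>0$ for all these roots. The remaining roots restrict to elements of $\gS(P,\gs\theta)$, and for them the inequality holds once $C$ is large. By Theorem \ref{t: main} the sum is then finite.
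\end{proof}

For the continuation we work in the setting of \cite{MOY}: the group $G$ consists of the real points of a connected reductive group, $\gs$ is algebraic, and $H=G^\gs$. Any $\gs$-stable Levi subgroup is $\theta$-stable for a suitable choice of $\theta$, so all periods considered there are of the above form. We use two known results, recalled in this generality in \cite[Sects.~2 and 3]{MOY}.
\begin{enumerate}
\item[(B1)] If $\gs P=\bar P$, then $J(P:\pi:\nu:\eta)$ extends meromorphically to $\fa_{P\mathrm q\C}^*$; see \cite{BD} and \cite{CD}.
\item[(B2)] The standard intertwining operator $A(P':P:\pi:\nu)$ converges if $\Re\langle\nu,\ga\rangle$ is large for all $\ga\in\gS(P)\setminus\gS(P')$, and extends meromorphically to $\fa_{P\C}^*$, with singularities along hyperplanes; see \cite{VW}. In the range of convergence, $\eta$ may be applied under the integral sign whenever the resulting integral converges absolutely.
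\end{enumerate}
Given Theorem \ref{t: periods}, the following proof proceeds along the lines of \cite{MOY}.

\begin{thm}
In this setting $J(P:\pi:\nu:\eta)$ extends to a meromorphic family of continuous $H$-invariant functionals on $\fa_{P\mathrm q\C}^*$.
\end{thm}
\begin{proof}
Choose $E\in\fa_{P\mathrm q}$ which is positive on $\gS(P,\gs\theta)$ and is not annihilated by any weight in $\gS(P)$ that is non-zero on $\fa_{P\mathrm q}$. Let $S=L_SN_S$ be the parabolic subgroup given by the non-negative eigenspaces of $\ad E$, and put $P^+=(P\cap L_S)N_S$. Then $\gs S=\bar S$, $\fa_{S\mathrm q}=\fa_{P\mathrm q}$ and $P^+\succeq P$. The group $P\cap L_S$ is $\gs$-stable, so $H_{P\cap L_S}\bs H_{L_S}$ is compact. Integration of $\eta$ over this space gives a continuous $H_{L_S}$-invariant functional $\tilde\eta$ on $\tilde\pi=\mathrm{Ind}_{P\cap L_S}^{L_S}\pi$. By (\ref{e: fubini}) and induction in stages, $J(P^+:\pi:\nu:\eta)$ is identified with $J(S:\tilde\pi:\nu:\tilde\eta)$. It is thus meromorphic by (B1).

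The weights in $\gS(P^+)\setminus\gS(P)$ are positive on $E$. Hence $A_\nu=A(P:P^+:\pi:\nu)$ and $A'_\nu=A(P^+:P:\pi:\nu)$ restrict to meromorphic families on $\fa_{P\mathrm q\C}^*$. On a non-empty open subset of this space, Theorem \ref{t: periods}, Lemma \ref{l: fibration} and (B2) give
$$
J(P^+:\pi:\nu:\eta)=J(P:\pi:\nu:\eta)\circ A_\nu.
$$
It remains to show that $A_\nu A'_\nu$ has a meromorphic inverse, for then the required extension is $J(P^+:\pi:\nu:\eta)\circ A'_\nu(A_\nu A'_\nu)^{-1}$.

If $\pi$ is irreducible, then by Casselman's subrepresentation theorem it embeds in a minimal principal series of $L$, with a parameter $\kappa\in\fa_\C^*$. So $A_\nu A_\nu'$ is the restriction of the corresponding product for minimal parabolic subgroups. By \cite[\S7]{KS2} the latter is a scalar $\prod_\ga\zeta_\ga(\langle\kappa+\nu,\ga\rangle)$. Here the $\zeta_\ga$ are non-zero meromorphic functions on $\C$, and $\ga$ runs over the indivisible roots in $\fn_{P^+}\cap\bar\fn_P$. Since $\ga(E)>0$, this scalar is a non-zero meromorphic function of $\nu\in\fa_{P\mathrm q\C}^*$.

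In general, let $z_1(\nu),\dots,z_m(\nu)$ be the scalars of the composition factors of $\pi$. Induction is exact and the operators are functorial in $\pi$, so $\prod_i(A_\nu A_\nu'-z_i(\nu))=0$. The constant term of this polynomial relation is not identically zero. It therefore expresses the inverse of $A_\nu A'_\nu$ as a polynomial in $A_\nu A'_\nu$ with meromorphic coefficients.
\end{proof}

\end{document}
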